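\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\bi}{\bfseries\itshape}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cd}{,\dots,}
\renewcommand{\phi}{\varphi}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Almost Polynomial Functions]{Almost Polynomial Functions on
High-Dimensional Balls.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n$-dimensional normed space and let $w_m(X)$ be the best
constant in the following theorem of Hyers-Ulam type: a continuous function
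on the unit ball of $X$ whose $m$-th differences are bounded by $1$ lies
within $w_m(X)$ of a polynomial of degree less than $m$. The corresponding
constants for almost convex functions are of order $\log n$, and Brudnyi and
Kalton conjectured that the same holds for $w_m(\ell_p^n)$ when $m\ge3$ and
$1\le p<\infty$. We show that the conjecture fails, by a power of $n$, in
every case that they left open. If $m\ge4$ and the type $2$ constant of $X$
is bounded, in particular if $X$ is Euclidean, then
$$
c\,(n/\log n)^{(m-3)/2}\le w_m(X)\le C\,n^{(m-3)/2}.
$$
For $1<p<2$ the growth is polynomial already for quadratic approximation, and
for $1<p\le4/3$ we show that $w_3(\ell_p^n)$ is $n^{1-1/p}$ up to a
logarithmic factor. This comes from an almost affine map between $\ell_p^n$
and its dual that is polynomially far from all affine maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

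Suppose that a real function on a convex subset of $\R^n$ never rises more
than $\e$ above any of its chords. Hyers and Ulam~\cite{HU} proved that its
uniform distance from the convex functions is at most $\e$ times a constant
depending only on $n$. Dilworth, Howard and Roberts found the best constant
in~\cite{DHR1}. In~\cite{DHR2} they extended the theory to the inequalities
$$
h\Big(\sum t_ix_i\Big)\le 1+\sum t_ih(x_i),
$$
where $(t_i)$ ranges over a prescribed set of probability vectors. If this set
consists of all probability vectors of length $B$, or only of the uniform one,
the best constant is $\log_Bn+O(1)$. Thus for convexity the passage from
segments to the whole domain costs a logarithm of the dimension. Here we ask
what it costs when the weights may change sign, so that polynomials take the
place of affine functions. The cost turns out to be a power of $n$, even on
the Euclidean ball, and there we find the power.

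To say that $h$ and $-h$ are both almost midpoint convex is to say that the
second differences of $h$ are bounded. The problem of order $m$ is as follows.

\begin{defn}
Let $X$ be a finite-dimensional real normed space with closed unit ball $B_X$.
For a continuous $f\colon B_X\to\R$ and $m\ge2$ set
$$
\omega_m(f)=\sup\bigg\{\Big|\sum_{j=0}^m(-1)^j\binom mjf(x+jh)\Big|:
x,\ x+mh\in B_X\bigg\}.
$$
The {\bi Whitney constant\/} $w_m(X)$ is the least $w$ such that for every $f$
with $\omega_m(f)\le1$ there is a polynomial $P$ of degree less than $m$ with
$|f-P|\le w$ on $B_X$.\qed
\end{defn}

These constants are finite by theorems of Whitney~\cite{Wh} and
Brudnyi~\cite{Br}. Their dependence on the dimension was studied by Brudnyi
and Kalton~\cite{BK}; see \cite{CC} and \cite{KPr} for later related work. For
$1<p\le\infty$ the constants $w_2(\ell_p^n)$ are bounded in $n$, a fact that
goes back to Kalton~\cite{Ka} and Kalton and Roberts~\cite{KR}. For $m\ge3$
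the second conjecture in the introduction of~\cite{BK} is that the logarithmic
law of almost convex functions reappears:
\begin{equation}\label{conj}
w_m(\ell_p^n)\asymp\log n\qquad(m\ge3,\ 1\le p<\infty).
\end{equation}
Brudnyi and Kalton proved \eqref{conj} for $p=1$, and for $m=3$ when $p\ge2$.
They proved the lower bound in all cases, and they cautioned that the
conjecture might be far from the truth for $m\ge4$. For $p\ge2$ and $m\ge4$
their upper bound is $Cn^{(m-3)/2}\log n$. We know of no earlier lower bound of
larger order than $\log n$ for any $\ell_p^n$.

We show that \eqref{conj} is true only in the cases proved in~\cite{BK}
(Corollary~\ref{cor:conj}). For $m\ge4$ and $2\le p<\infty$ we have
\begin{equation}\label{intro:2}
c\Big(\frac n{\log n}\Big)^{(m-3)/2}\le w_m(\ell_p^n)\le Cn^{(m-3)/2}.
\end{equation}
The same bounds hold for all spaces with bounded type $2$ constant, and, up to
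a power of $\log n$, for the cube (Theorem~\ref{thm:type2}). So on the
Euclidean ball the constant is bounded for affine functions, logarithmic for
quadratics, and $n^{1/2+o(1)}$ for cubics. Less expected is that
\eqref{conj} also fails for quadratics. It does so for every $p$ strictly
between the values $1$ and $2$ at which it is known to hold, and
\begin{equation}\label{intro:p}
c\,\frac{n^{1-1/p}}{\log n}\le w_3(\ell_p^n)\le Cn^{1-1/p}
\qquad(1<p\le4/3)
\end{equation}
(Theorem~\ref{thm:lp}). Table~\ref{table} collects the exponents. We do not
close the logarithmic gaps in \eqref{intro:2} and \eqref{intro:p}. Where the
table shows an interval, the exact exponent remains open.

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
 & m=3 & m\ge4\\ \hline
p=1 & 0 & 0\\
1<p\le\frac43 & \frac1q & \big[\frac{m-3}q,\ \frac{m-2}q\big]\\
\frac43<p<2 & \big[\frac1q(\frac4p-2),\ \beta\big]
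 & \big[\frac{m-3}q,\ \frac{m-3}q+\beta\big]\\
2\le p\le\infty & 0 & \frac{m-3}2
\end{array}
$$
\caption{\footnotesize The power of $n$ in $w_m(\ell_p^n)$, logarithmic factors
being ignored. Here $1/p+1/q=1$ and $\beta=\min\{1/q,\,2/p-1\}$. The three
zeros are from~\cite{BK}.}\label{table}
\end{table}

There are three arguments. The lower bound in \eqref{intro:2} comes from a sum
of truncated powers of random linear forms, few of which are seen by any one
segment. The upper bound comes from sampling a linear relation among rank one
tensors and exchanging Gaussian vectors. The lower bound in \eqref{intro:p}
comes from cutting a vector into layers by height and truncating the image of
each layer under a random matrix. The doubling step in the upper bound is in
the spirit of \cite{ELP} and \cite{Ka}, and decomposition by height is familiar
from the quasilinear maps of Kalton and Peck~\cite{KP}. The two probabilistic
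lemmas are of the kind used for random sign matrices in \cite{BDGJN} and in
compressed sensing~\cite{CT}.

Apart from standard inequalities we use two results without proof: a theorem of
Figiel, Lindenstrauss and Milman, and a reduction to homogeneous functions
from~\cite{BK}. Both are stated in the next subsection.

\subsection{Definitions and basic properties.}

Throughout, $X$ has dimension $n\ge2$. The letters $c$ and $C$ denote positive
constants that may change from line to line. They may depend on $m$, $d$ and
$p$, but not on $n$ or $X$. Since $\omega_m(f)=\omega_m(f-P)\le2^m\sup|f-P|$
for every polynomial $P$ of degree less than $m$, we always have
\begin{equation}\label{trivial}
w_m(X)\ge2^{-m}.
\end{equation}

Let $\e_1,\e_2,\dots$ be independent random signs. For $1<p\le2$ the
{\bi type $p$ constant\/} $T_p(X)$ is the least $T$ such that
$\E\|\sum\e_ix_i\|^p\le T^p\sum\|x_i\|^p$ for all finite sequences in $X$. For
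$q\ge2$ the {\bi cotype $q$ constant\/} $C_q(X)$ is the least $K$ such that
$\sum\|x_i\|^q\le K^q\,\E\|\sum\e_ix_i\|^q$. We refer to~\cite{MS} for the
following facts. One has $C_2(X^*)\le T_2(X)$. For $1<p\le2$, with conjugate
exponent $q$, one has $T_p(\ell_p^n)=C_q(\ell_q^n)=1$. Finally
$T_2(\ell_p^n)\le\sqrt p$ for $2\le p<\infty$, and
$T_2(\ell_\infty^n)\le C\sqrt{\log n}$.

\begin{thm}[Figiel, Lindenstrauss and Milman \cite{FLM}]\label{FLM}
For $2\le q<\infty$, every $n$-dimensional normed space $Y$ has a subspace that
is $2$-isomorphic to $\ell_2^k$, where $k\ge c_q\,n^{2/q}/C_q(Y)^2$ and $c_q>0$
depends only on $q$.
\end{thm}

Call $f\colon X\to\R$ {\bi $d$-homogeneous\/} if $f(ax)=a^df(x)$ for all real
$a$. Let $v_{d+1}(X)$ be the least $v$ such that for every continuous
$d$-homogeneous $f$ with $\omega_{d+1}(f)\le1$ there is a $d$-homogeneous
polynomial $P$ with $|f(x)-P(x)|\le v\|x\|^d$ on $X$.

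\begin{prop}[{\cite[Lemma 2.3 and Proposition 2.4]{BK}}]\label{BKred}
We have
$$
w_m(X)\le C\Big(1+\max_{1\le d<m}v_{d+1}(X)\Big).
$$
For any finite-dimensional normed space $E$, the number $v_{d+1}(E)$ is bounded
by a constant depending only on $d$ and $\dim E$.
\end{prop}

For the upper bounds it is convenient to separate the variables.

\begin{defn}
A continuous function $F\colon X^d\to\R$ is {\bi almost $d$-linear\/} if it is
$1$-homogeneous (and so odd) in each variable, and for each $j$
\begin{multline*}
|F(\dots,x_j+y_j,\dots)-F(\dots,x_j,\dots)-F(\dots,y_j,\dots)|\\
\le(\|x_j\|+\|y_j\|)\prod_{l\ne j}\|x_l\|.
\end{multline*}
We write $\Lambda_d(X)$ for the least $\Lambda$ such that every almost
$d$-linear $F$ is within $\Lambda\prod_j\|x_j\|$ of some $d$-linear form.\qed
\end{defn}

Expanding one variable at a time shows that an almost $d$-linear $F$ satisfies
\begin{equation}\label{expand}
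\Big|F(x_1+y_1\cd x_d+y_d)-\sum F(z_1\cd z_d)\Big|
\le d\prod_{j=1}^d(\|x_j\|+\|y_j\|),
\end{equation}
where the sum is over the $2^d$ ways of taking each $z_j$ to be $x_j$ or $y_j$.

\begin{prop}\label{polar}
$w_m(X)\le C\big(1+\max_{1\le d<m}\Lambda_d(X)\big)$.
\end{prop}

\begin{proof}
Let $f$ be continuous and $d$-homogeneous with $\omega_{d+1}(f)\le1$. For unit
vectors $x_1\cd x_d$ put
$$
F(x_1\cd x_d)=\frac1{2^dd!}\sum_{\sigma\in\{\pm1\}^d}
\sigma_1\cdots\sigma_d\,f(\sigma_1x_1+\dots+\sigma_dx_d).
$$
This is odd in each variable, so it extends to a continuous function on $X^d$
that is $1$-homogeneous in each variable. When $f$ is a polynomial this is the
polarization formula. As $f$ is a polynomial on each line through $0$, we have
$F(x\cd x)=f(x)$.

Let $E\subset X$ be a subspace of dimension at most $d+1$. By
Proposition~\ref{BKred}, on $E$ the function $f$ is within $C\|x\|^d$ of a
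$d$-homogeneous polynomial. Hence on $E^d$ the function $F$ is within
$C\prod\|x_j\|$ of a $d$-linear form. Each inequality in the definition of
almost $d$-linearity involves only $d+1$ vectors, so $F/C$ is almost $d$-linear
for a suitable $C$. Approximating $F$ by a $d$-linear form and restricting to
the diagonal gives $v_{d+1}(X)\le C\Lambda_d(X)$. Now apply
Proposition~\ref{BKred}.
\end{proof}

\begin{lemma}\label{dual}
Let $F$ be almost $d$-linear, and let $\kappa$ be its uniform distance on
$B_X^d$ from the $d$-linear forms. There is a random point
$\xi=(\xi_1\cd\xi_d)$ of $B_X^d$ with
\begin{equation}\label{relation}
\E\xi_1\otimes\dots\otimes\xi_d=0\qquad\text{and}\qquad\E F(\xi)=\kappa .
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa=0$ take $\xi=0$. Otherwise, by the Hahn-Banach theorem, there is a
signed measure of total variation $1$ on $B_X^d$ that annihilates the
$d$-linear forms and gives $F$ the integral $\kappa$. All these functions are
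odd in the first variable. So we can reflect the negative part of the measure
in that variable and obtain a probability measure with the same properties.
\end{proof}

The next result is Kalton's~\cite{Ka}. We include a proof because it is the
model for Section~\ref{sec:upper}.

\begin{lemma}\label{linear}
For $1<p\le2$ we have $\Lambda_1(X)\le C\,T_p(X)$.
\end{lemma}

\begin{proof}
Let $F$ be almost linear and let $\xi$ be as in Lemma~\ref{dual}. Let $S_k$ be
the sum of $k$ independent copies of $\xi$, and put $\phi(k)=\E F(S_k)/k$.
Since $\E\xi=0$, symmetrization gives $\E\|S_k\|\le2T_p(X)k^{1/p}$. Therefore
$\phi(k)\to0$ and $|\phi(2k)-\phi(k)|\le2T_p(X)k^{1/p-1}$. Summing over the
powers of $2$ bounds $\phi(1)=\kappa$.
\end{proof}

\section{General results when $X$ has type $2$.}

\begin{thm}\label{thm:type2}
Let $m\ge4$, let $\dim X=n$, and put $T=T_2(X)$. Then
$$
c\Big(\frac n{T^2\log n}\Big)^{(m-3)/2}\le w_m(X)\le C\,T^m\,n^{(m-3)/2},
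$$
where $c$ and $C$ depend only on $m$.
\end{thm}

This contains \eqref{intro:2}. It also gives $w_m(X)=n^{(m-3)/2+o(1)}$ whenever
$T_2(X)=n^{o(1)}$, as is the case for $X=\ell_\infty^n$. The two halves are
proved in the two subsections that follow.

\subsection{A construction of almost polynomial functions that are far from
all polynomials.}

The lower bound needs only a large Euclidean subspace of the dual.

\begin{thm}\label{thm:lower}
Let $m\ge4$ and $\dim X=n$. If $X^*$ has a subspace that is $2$-isomorphic to
$\ell_2^k$, then
$$
w_m(X)\ge c\,(k/\log n)^{(m-3)/2}.
$$
\end{thm}

Since $C_2(X^*)\le T_2(X)$, this and Theorem~\ref{FLM} give the lower bound in
Theorem~\ref{thm:type2}. The construction uses the following configuration of
vectors. We write $|\cdot|$ for the Euclidean norm.

\begin{lemma}\label{vectors}
Let $k\ge1$, $M\ge2$ and $\theta=20\sqrt{\log(2M)/k}$. There are unit vectors
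$u_1\cd u_M\in\ell_2^k$ such that
\begin{enumerate}
\item $|\la u_i,u_j\ra|\le\theta$ for $i\ne j$;
\item if $|v|\le2$, then $|\la u_i,v\ra|>\theta$ for at most $256\,\theta^{-2}$
indices $i$.
\end{enumerate}
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $d=m-1$ and $M=(n+1)^d+1$, and take $\theta$ and $u_1\cd u_M$ from the
lemma. Then $\theta^{-2}\asymp k/\log n$. If $\theta>1/2$ the theorem follows
from \eqref{trivial}, so assume that $\theta\le1/2$.

Let $J\colon\ell_2^k\to X^*$ be linear with $|u|\le\|Ju\|\le2|u|$. Its adjoint
$Q\colon X\to\ell_2^k$ has norm at most $2$, and $Q(B_X)$ contains the unit
ball of $\ell_2^k$. Choose $x_i\in B_X$ with $Qx_i=u_i$. The polynomials of
degree at most $d$ on $X$ form a space of dimension $\binom{n+d}d<M$. Hence
there are real numbers $a_i$ with $\sum|a_i|=1$ and
\begin{equation}\label{annihilate}
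\sum_{i=1}^Ma_iP(x_i)=0\qquad\text{whenever }\deg P\le d.
\end{equation}

Let $\psi(t)=t^d\chi(|t|)$, where $\chi$ is $0$ on $[0,\theta]$, is $1$ on
$[2\theta,\infty)$, and is affine in between. Then $\psi(1)=1$ and
$|\psi(t)-t^d|\le(2\theta)^d$ for all $t$. Define
$$
f(x)=\sum_{i=1}^M\operatorname{sign}(a_i)\,\psi(\la u_i,Qx\ra).
$$
By part (1) of the lemma, $f(x_i)=\operatorname{sign}(a_i)$. So for $P$ as in
\eqref{annihilate} we have $\sum a_i(f-P)(x_i)=1$, and therefore
$\sup_{B_X}|f-P|\ge1$.

Now consider a segment in $B_X$. If $|\la u_i,Qx\ra|\le\theta$ at both of its
endpoints, then the $i$-th term of $f$ vanishes on the whole segment. By
part~(2) of the lemma this leaves at most $512\,\theta^{-2}$ terms, and each of
them is within $(2\theta)^d$ of a polynomial of degree $d$. Thus
$$
\omega_m(f)\le2^m\cdot512\,\theta^{-2}(2\theta)^d=C\theta^{m-3}.
$$
It follows that $w_m(X)\ge c\,\theta^{-(m-3)}$, as required.
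\end{proof}

\begin{proof}[Proof of Lemma~\ref{vectors}]
Choose the $u_i$ independently and uniformly from $\{\pm k^{-1/2}\}^k$. By
Hoeffding's inequality, (1) fails with probability at most
$M^2e^{-k\theta^2/2}=M^2(2M)^{-200}$.

Let $\mathcal N$ be a $1/2$-net of the unit sphere with at most $5^k$ points,
and define $t_N>0$ by $t_N^2=4N+6N^2\log(2M)/k$. Fix $z\in\mathcal N$, a set
$I$ of $N\ge1$ indices, and signs $\sigma_i$ for $i\in I$. By Hoeffding's
inequality the probability that $\la\sum_I\sigma_iu_i,z\ra>t_N$ is at most
$$
\exp(-kt_N^2/2N)=e^{-2k}(2M)^{-3N}.
$$
For each $N$ there are at most $5^k(2M)^N$ choices, so the probability that any
of these events occurs is at most $\sum_N(2M)^{-2N}\le1/15$. We can therefore
choose the $u_i$ so that (1) holds and, for all $I$ and all signs,
$$
\Big|\sum_{i\in I}\sigma_iu_i\Big|\le2t_N\le4\sqrt N+N\theta/4,
\qquad N=|I|.
$$
Given $|v|\le2$, take for $I$ the set of indices in (2), and let $\sigma_i$ be
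the sign of $\la u_i,v\ra$. Then $N\theta\le8\sqrt N+N\theta/2$, so
$N\le256\,\theta^{-2}$.
\end{proof}

\begin{remark}
By Theorems~\ref{FLM} and~\ref{thm:lower}, any bound on a cotype constant
$C_q(X^*)$ forces $w_m(X)\ge n^{(m-3)/q-o(1)}$ for $m\ge4$. So the logarithmic
growth of $w_m(\ell_1^n)$ depends on the fact that $\ell_\infty^n$ has only
small Euclidean subspaces.\qed
\end{remark}

\subsection{Bounds for almost multilinear functions.}\label{sec:upper}

By Proposition~\ref{polar} and Lemma~\ref{linear}, the upper bound in
Theorem~\ref{thm:type2} is a consequence of the following.

\begin{thm}\label{thm:upper}
Let $\dim X=n$ and $T=T_2(X)$. Then $\Lambda_2(X)\le CT^3\log n$, and
$\Lambda_d(X)\le CT^{d+1}n^{(d-2)/2}$ for $d\ge3$.
\end{thm}

Going from a bilinear form to an almost bilinear function can cost $\log n$.
The reason no logarithm appears for $d\ge3$ is that two Gaussian
representations of the same tensor can be exchanged at a bounded cost.

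\begin{lemma}\label{exchange}
Let $F$ be almost bilinear. Let $(U,V)$ and $(U',V')$ be independent centered
Gaussian vectors in $X\times X$ with $\E U\otimes V=\E U'\otimes V'$. Then
$$
|\E F(U,V)-\E F(U',V')|\le2\,\E(\|U\|+\|U'\|)(\|V\|+\|V'\|).
$$
\end{lemma}

\begin{proof}
The vectors $U+U'$ and $V-V'$ are jointly Gaussian and uncorrelated, so they
are independent. As $F$ is odd in each variable, it has mean zero at any pair
of independent symmetric vectors. Hence $F(U+U',V-V')$, $F(U,V')$ and $F(U',V)$
all have mean zero. Now apply \eqref{expand} to $F(U+U',V-V')$ and take
expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d\ge2$, let $F$ be almost $d$-linear, and take $\kappa$ and $\xi$ from
Lemma~\ref{dual}. We have to bound $\kappa$.

For a random vector $Y$ write $\|Y\|_{L_d}=(\E\|Y\|^d)^{1/d}$. Suppose that
$z_i$ are random points of $B_X$, that $\beta_i$ are real random variables, and
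that the signs $\e_i$ are independent of all of these. Kahane's inequality and
the triangle inequality in $L_{d/2}$ give
\begin{equation}\label{moment}
\Big\|\sum\e_i\beta_iz_i\Big\|_{L_d}
\le CT\Big(\sum\|\beta_i\|_{L_d}^2\Big)^{1/2}.
\end{equation}

\emph{Step 1: doubling.} Let $\xi^1,\xi^2,\dots$ be copies of $\xi$, and let
$\gamma^i_j$ ($i\ge1$, $1\le j<d$) be standard Gaussian variables, all
independent. For $k\ge1$ set
$$
G_j=\sum_{i=1}^k\gamma_j^i\xi_j^i\quad(j<d),\qquad
G_d=\sum_{i=1}^k\gamma_1^i\cdots\gamma_{d-1}^i\,\xi_d^i,
$$
and $\phi(k)=\E F(G_1\cd G_d)/k$. By homogeneity $\phi(1)=\E F(\xi)=\kappa$. By
\eqref{moment}, $\|G_j\|_{L_d}\le CT\sqrt k$ for every $j\le d$.

Changing the signs of $\gamma_j^1\cd\gamma_j^k$ changes the signs of $G_j$ and
$G_d$ and nothing else. So the law of $G=(G_1\cd G_d)$ is unchanged when the
signs of any two entries are changed. The tuple belonging to $2k$ has the law
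of $G+G'$, where $G'$ is an independent copy of $G$. Expand $F(G+G')$ by
\eqref{expand}. A mixed term uses some entry of $G$ and omits another. Changing
the signs of those two entries changes the sign of the term, so the term has
mean zero. By H\"older's inequality we conclude that
\begin{equation}\label{double}
|\phi(2k)-\phi(k)|\le CT^dk^{d/2-1}.
\end{equation}
From now on let $k$ be the power of $2$ with $n/2<k\le n$. Summing
\eqref{double} gives
\begin{equation}\label{step1}
|\kappa-\phi(k)|\le
\begin{cases}CT^2\log n,&d=2,\\ CT^dn^{(d-2)/2},&d\ge3.\end{cases}
\end{equation}

\emph{Step 2: exchange.} Give $X$ the inner product whose unit ball is the
ellipsoid of least volume containing $B_X$, so that $|x|\le\|x\|$. By John's
theorem the identity is $\sum_ac_a\,v_a\otimes v_a$, where $v_a\in B_X$,
$c_a\ge0$ and $\sum c_a=n$. A standard Gaussian vector $g$ for this inner
product has the law of $\sum\sqrt{c_a}\,\gamma_av_a$ with independent standard
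Gaussian $\gamma_a$. So $\|g\|_{L_d}\le CT\sqrt n$ by \eqref{moment}.

Let $g_1\cd g_{d-1}$ be copies of $g$, independent of each other and of all the
earlier variables. For $0\le j\le d-1$ put
\begin{align*}
H_j&=\sum_{i=1}^k\Big(\prod_{l\le j}\la\xi_l^i,g_l\ra\Big)
\Big(\prod_{j<l<d}\gamma_l^i\Big)\xi_d^i,\\
\Phi_j&=\E F(g_1\cd g_j,G_{j+1}\cd G_{d-1},H_j).
\end{align*}
Then $H_0=G_d$ and $\Phi_0=k\phi(k)$.

We claim that $\|H_j\|_{L_d}\le CT\sqrt n$ for all $j$. Given the $\xi^i$, the
coefficient of $\xi^i_d$ is a product of independent centered Gaussian
variables of variance at most $1$, so its $L_d$ norm is at most $C$. If $j<d-1$
the factors $\gamma_{d-1}^i$ provide independent signs and \eqref{moment}
applies. If $j=d-1$ we use \eqref{relation}. It shows that, given
$g_1\cd g_{d-1}$, the vector $H_{d-1}$ is a sum of independent terms of mean
zero. We can then symmetrize and apply \eqref{moment}. This proves the claim.

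Fix $1\le j\le d-1$. Condition on all the $\xi^i$, on the $g_l$ with $l<j$, and
on the $\gamma^i_l$ with $l>j$. This fixes the arguments of $F$ in $\Phi_{j-1}$
and $\Phi_j$, except for those in places $j$ and $d$. It also fixes the numbers
$\beta_i=\prod_{l<j}\la\xi_l^i,g_l\ra\prod_{j<l<d}\gamma_l^i$. The remaining
pairs of arguments are
\begin{align*}
(G_j,H_{j-1})&=\Big(\sum_i\gamma_j^i\xi_j^i,\ \sum_i\gamma_j^i\beta_i\xi_d^i\Big),\\
(g_j,H_j)&=\Big(g_j,\ \sum_i\la\xi_j^i,g_j\ra\beta_i\xi_d^i\Big).
\end{align*}
Conditionally these pairs are independent and centered Gaussian, and both have
cross covariance $\sum_i\beta_i\,\xi_j^i\otimes\xi_d^i$. As a function of its
arguments in places $j$ and $d$, $F$ is an almost bilinear function multiplied
by the product of the norms of the fixed arguments. So Lemma~\ref{exchange},
followed by H\"older's inequality, gives
$$
|\Phi_j-\Phi_{j-1}|\le C(T\sqrt n)^d.
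$$

Finally, fix $g_1\cd g_{d-1}$. The function $x\mapsto F(g_1\cd g_{d-1},x)$ is
within $\Lambda_1(X)\|x\|\prod\|g_l\|$ of a linear functional, and the
conditional mean of $H_{d-1}$ is zero. With Lemma~\ref{linear} this gives
$$
|\Phi_{d-1}|\le\Lambda_1(X)\,\E\Big(\|H_{d-1}\|\prod_{l<d}\|g_l\|\Big)
\le CT(T\sqrt n)^d.
$$
Hence $|\phi(k)|=|\Phi_0|/k\le CT^{d+1}n^{(d-2)/2}$. Together with
\eqref{step1} this completes the proof.
\end{proof}

\section{Explicit estimates when $X=\ell_p^n$ and $1<p<2$.}

In this section $1<p<2$ is fixed, $q$ is the conjugate exponent, $B_p$ is the
unit ball of $\ell_p^n$, and
$$
\alpha=\frac1q\min\Big\{1,\ \frac4p-2\Big\}.
$$
Thus $\alpha>0$, and $\alpha=1/q$ exactly when $p\le4/3$. The largest value of
$\alpha$ is $1/4$, taken at $p=4/3$.

\begin{thm}\label{thm:lp}
Let $A_n=\min\{n^{1/q},\ n^{2/p-1}\log n\}$. Then
\begin{equation}\label{w3}
c\,\frac{n^\alpha}{\log n}\le w_3(\ell_p^n)\le CA_n,
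\end{equation}
and for $m\ge4$
\begin{equation}\label{wm}
c\,\frac{n^{(m-3)/q}}{(\log n)^{(m-3)/2}}\le w_m(\ell_p^n)
\le Cn^{(m-3)/q}A_n.
\end{equation}
\end{thm}

Combining this with Theorem~\ref{thm:type2} and the cases settled in~\cite{BK},
we obtain the following.

\begin{cor}\label{cor:conj}
Let $m\ge3$ and $1\le r<\infty$. Then $w_m(\ell_r^n)\asymp\log n$ if $r=1$, or
if $m=3$ and $r\ge2$. In every other case $w_m(\ell_r^n)$ grows at least as
fast as a positive power of $n$.\qed
\end{cor}

The lower bound in \eqref{wm} follows from Theorem~\ref{thm:lower} and from
Theorem~\ref{FLM} applied to $\ell_q^n$. We prove the upper bounds next, and
then turn to the main point, which is the lower bound in \eqref{w3}.

\subsection{The upper bounds.}

Write $\Lambda_d=\Lambda_d(\ell_p^n)$. By Lemma~\ref{linear}, $\Lambda_1\le C$.
Let $F$ be almost $d$-linear with $d\ge2$, and let $y\in B_p^{d-1}$. The
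function $F(\cdot,y)$ is within $\Lambda_1\|x\|_p$ of a linear functional, so
$$
\Big|F(x,y)-\sum_{i=1}^nx_iF(e_i,y)\Big|\le\Lambda_1(\|x\|_p+\|x\|_1)
\le2\Lambda_1n^{1/q}\|x\|_p.
$$
Each $F(e_i,\cdot)$ is almost $(d-1)$-linear. Replacing it by a nearest
$(d-1)$-linear form gives
\begin{equation}\label{recursion}
\Lambda_d\le n^{1/q}(\Lambda_{d-1}+2\Lambda_1).
\end{equation}
In particular $\Lambda_2\le Cn^{1/q}$. We also have
$\|x\|_2\le\|x\|_p\le n^{1/p-1/2}\|x\|_2$, so Theorem~\ref{thm:upper} gives
$$
\Lambda_2\le n^{2/p-1}\Lambda_2(\ell_2^n)\le Cn^{2/p-1}\log n.
$$
Thus $\Lambda_2\le CA_n$, and \eqref{recursion} yields
$\Lambda_d\le Cn^{(d-2)/q}A_n$ for all $d\ge2$. The upper bounds in \eqref{w3}
and \eqref{wm} now follow from Proposition~\ref{polar}.

\subsection{An almost affine map that is far from all affine maps.}

Real valued almost affine functions on $B_p$ are within a bounded distance of
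affine functions. For maps into the dual space this fails by a power of $n$.

\begin{thm}\label{thm:map}
For all sufficiently large $n$ there is a continuous odd map
$\Omega\colon B_p\to\ell_q^n$ such that
\begin{equation}\label{defect}
\Big\|\Omega(x)-2\,\Omega\Big(\frac{x+y}2\Big)+\Omega(y)\Big\|_q\le C\log n
\qquad(x,y\in B_p),
\end{equation}
while for every linear map $L\colon\ell_p^n\to\ell_q^n$
\begin{equation}\label{far}
\sup_{\|y\|_p\le1/2}\|\Omega(y)-Ly\|_q\ge c\,n^\alpha .
\end{equation}
\end{thm}

As $\Omega$ is odd, \eqref{far} then holds for affine maps as well. Put
$$
\delta=\frac1p-\frac12,\qquad s=n^{\min\{1,4\delta\}},\qquad\rho=\frac sn,
\qquad\mu_k=30\big(\sqrt{k\rho\log n}+\log n\big).
$$
Note that $s^{1/q}=n^\alpha$. The map $\Omega$ will be a truncation of the
following matrix.

\begin{lemma}\label{matrix}
For large $n$ there is an $n\times n$ matrix $U$ with entries in $\{0,\pm1\}$
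such that
\begin{enumerate}
\item each row and each column has at most $2s$ nonzero entries, and there are
at least $ns/2$ nonzero entries in all;
\item if $k\ge1$ is an integer, $\|v\|_\infty\le1$, and $v$ has at most $6k$
nonzero coordinates, then $|(Uv)_j|>\mu_k$ for fewer than $k$ indices $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the entries be independent, equal to each of $1$ and $-1$ with probability
$\rho/2$, and zero otherwise. Since $s$ is a positive power of $n$, Chernoff's
inequality shows that (1) holds with probability tending to $1$.

Suppose that (2) fails for some $k$ and $v$. Then $\la u,Uv\ra>k\mu_k$ for some
$u\in\{0,\pm1\}^n$ with $k$ nonzero coordinates. Passing to an extreme point,
we may assume that $v\in\{0,\pm1\}^n$ too. For a given $k$ there are at most
$(2n+1)^{7k}\le n^{14k}$ such pairs $(u,v)$. For each of them, $\la u,Uv\ra$ is
a sum of independent centered variables bounded by $1$, with total variance at
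most $6k^2\rho$. By Bernstein's inequality it exceeds $k\mu_k$ with probability
at most
$$
\exp\Big(-\min\Big\{\frac{\mu_k^2}{24\rho},\ \frac{3k\mu_k}4\Big\}\Big)
\le n^{-22k}.
$$
So (2) fails with probability at most $\sum_kn^{-8k}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
For $y\in\R^n$ and $a>0$, let $[y]_a$ be the vector obtained by replacing each
coordinate of $y$ with the nearest point of $[-a,a]$. Let
$r=\lceil\log_2n\rceil$. For $0\le\nu\le r$ and $y\in B_p$ put
$$
a_\nu=2^{-\nu/p},\qquad b_\nu(y)=[y]_{a_\nu},\qquad
z_\nu(y)=b_\nu(y)-b_{\nu+1}(y),
$$
where $b_{r+1}=0$. Then $b_0(y)=y$, so $y=\sum_\nu z_\nu(y)$. For $\nu\le r$
the vector $y-b_\nu(y)$ has at most $a_\nu^{-p}=2^\nu$ nonzero coordinates. The
layer $z_\nu(y)$ has at most $2^{\nu+1}$ nonzero coordinates (for $\nu=r$
because $n\le2^r$), and $\|z_\nu(y)\|_\infty\le a_\nu$.

Define
$$
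\lambda_\nu=4a_\nu\mu_{2^\nu}
=120\big(2^{-\nu\delta}\sqrt{\rho\log n}+2^{-\nu/p}\log n\big)
$$
and
$$
\Omega(y)=\sum_{\nu=0}^r\big[Uz_\nu(y)\big]_{\lambda_\nu}.
$$
This map is continuous and odd. The thresholds satisfy
\begin{equation}\label{geometric}
\tfrac12\lambda_\nu\le\lambda_{\nu+1}\le2^{-\delta}\lambda_\nu .
\end{equation}

\emph{Proof of \eqref{defect}.} Fix $y_0,y_2\in B_p$ and let $y_1$ be their
midpoint. For any map $h$ on $B_p$ write $Dh=h(y_0)-2h(y_1)+h(y_2)$. The second
difference of the identity is zero. So $Db_0=0$, and for $1\le\nu\le r$ the
vector $Db_\nu$ is minus the second difference of $y\mapsto y-b_\nu(y)$.
Therefore $Db_\nu$ has at most $3\cdot2^\nu$ nonzero coordinates, while
directly from its definition $\|Db_\nu\|_\infty\le4a_\nu$.

It follows that for $0\le\nu\le r$ each of the four vectors
\begin{equation}\label{four}
z_\nu(y_0),\qquad z_\nu(y_1),\qquad z_\nu(y_2),\qquad Db_{\nu+1}
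\end{equation}
has at most $6\cdot2^\nu$ nonzero coordinates, all bounded by $4a_\nu$. Let
$J_\nu$ be the set of indices $j$ such that $|(Uv)_j|>\lambda_\nu$ for at least
one vector $v$ in \eqref{four}. By Lemma~\ref{matrix}(2) with $k=2^\nu$, we
have $|J_\nu|\le4\cdot2^\nu$.

If $j$ lies in none of the sets $J_\nu$, then no truncation takes place in
coordinate $j$ at any of the three points, and $(D\Omega)_j=(UDb_0)_j=0$.
Otherwise let $\tau$ be the least $\nu$ with $j\in J_\nu$. The layers with
$\nu<\tau$ are not truncated in coordinate $j$, so their contribution to
$(D\Omega)_j$ telescopes:
$$
\sum_{\nu<\tau}(UDz_\nu)_j=-(UDb_\tau)_j.
$$
This is zero if $\tau=0$. If $\tau>0$ it has absolute value at most
$\lambda_{\tau-1}$, because $j\notin J_{\tau-1}$. The layers with $\nu\ge\tau$
contribute at most $4\sum_{\nu\ge\tau}\lambda_\nu$. By \eqref{geometric} we get
$|(D\Omega)_j|\le C\lambda_\tau$. Hence
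\begin{equation}\label{sum}
\|D\Omega\|_q^q\le C\sum_{\nu=0}^r2^\nu\lambda_\nu^q .
\end{equation}
Since $1/q-1/p=-2\delta$,
$$
2^{\nu/q}\lambda_\nu
=120\big(2^{\nu(1/2-2\delta)}\sqrt{\rho\log n}+2^{-2\nu\delta}\log n\big).
$$
The choice of $s$ makes $2^{\nu(1/2-2\delta)}\sqrt\rho\le2$ for $\nu\le r$.
Indeed, if $\delta\ge1/4$ the exponent is nonpositive, and if $\delta<1/4$ then
$\sqrt\rho=n^{2\delta-1/2}$ and $2^\nu\le2n$. So the right side of \eqref{sum}
is at most
$$
C\big((r+1)(\log n)^{q/2}+(\log n)^q\big).
$$
As $q>2$, this is at most $C(\log n)^q$, and \eqref{defect} follows.

\emph{Proof of \eqref{far}.} We use two properties of $\Omega$. First, by
\eqref{geometric},
$$
\|\Omega(y)\|_\infty\le\sum_\nu\lambda_\nu\le C\log n\qquad(y\in B_p).
$$
Second, $\Omega(e_i/2)=Ue_i/2$. This is because $z_\nu(e_i/2)$ is a multiple of
$e_i$ with coefficient at most $a_\nu\le\lambda_\nu$, so that nothing is
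truncated.

Let $R$ be the supremum in \eqref{far}. By the second property, every column of
$U-L$ has $\ell_q$ norm at most $2R$. By the first, $|(Ly)_j|\le R+C\log n$
whenever $\|y\|_p\le1/2$, so every row of $L$ has $\ell_q$ norm at most
$2R+C\log n$. The rows and columns of $U$ have $\ell_p$ norm at most
$(2s)^{1/p}$. Apply H\"older's inequality by columns to the first sum below,
and by rows to the second:
\begin{align*}
\frac{ns}2\le\sum_{i,j}U_{ji}^2
&=\sum_{i,j}U_{ji}(U-L)_{ji}+\sum_{i,j}U_{ji}L_{ji}\\
&\le n(2s)^{1/p}(4R+C\log n).
\end{align*}
Thus $4R+C\log n\ge s^{1/q}/4=n^\alpha/4$, which gives \eqref{far} for large
$n$.
\end{proof}

\subsection{The lower bound for $w_3(\ell_p^n)$.}

Let $n$ be large and let $\Omega$ be as in Theorem~\ref{thm:map}. Write the
points of $\ell_p^{2n}$ as pairs $(x,y)$ with $x,y\in\ell_p^n$, and on the unit
ball define
$$
f(x,y)=\la x,\Omega(y)\ra.
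$$
Let $(x+jh,y_j)$, $0\le j\le3$, be an arithmetic progression in the ball. Put
$$
D_1=\Omega(y_0)-2\Omega(y_1)+\Omega(y_2),\qquad
D_2=\Omega(y_1)-2\Omega(y_2)+\Omega(y_3).
$$
The third difference of $f$ along the progression is
$\la x,D_2-D_1\ra+3\la h,D_2\ra$. Since $\|x\|_p\le1$ and $\|h\|_p\le1$, the
estimate \eqref{defect} gives $\omega_3(f)\le C\log n$.

Suppose that $P$ is a polynomial of degree at most $2$ with $|f-P|\le R$ on the
ball. The operation
$$
g(x,y)\longmapsto\frac14\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'\,
g(\sigma x,\sigma'y)
$$
fixes $f$, does not increase the uniform norm, and turns $P$ into a bilinear
form $\la x,Ly\ra$. The ball contains every pair with $\|x\|_p\le1/2$ and
$\|y\|_p\le1/2$. Hence $\|\Omega(y)-Ly\|_q\le2R$ for $\|y\|_p\le1/2$, and
\eqref{far} gives $R\ge cn^\alpha$. Therefore
$$
w_3(\ell_p^{2n})\ge c\,n^\alpha/\log n.
$$
The same function, with one more coordinate ignored, serves for
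$\ell_p^{2n+1}$. Small dimensions are covered by \eqref{trivial}. This proves
the lower bound in \eqref{w3}, and with it Theorem~\ref{thm:lp}.\qed

\end{document}
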